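# A short proof of the Ohsugi–Hibi theorem on toric ideals of graphs generated by circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohsugi and Hibi characterized, by forbidden induced subgraphs, the graphs whose toric ideal is generated by circuits with a squarefree term. They did the same for circuits with two squarefree terms. We give one short, self-contained proof of both theorems. It uses no classification of circuits, primitive walks or chords. The main tool is the fact that an odd cycle with one vertex deleted has a perfect matching.

## 1. Introduction

Let $G$ be a finite simple graph and $K$ a field. The *toric ideal* $I$ of $G$ is the kernel of
$$\pi:K[x_e: e\in E(G)]\to K[t_a:a\in V(G)],\qquad x_{ab}\mapsto t_at_b .$$
A *binomial* is a difference $u-v$ of two distinct monomials. Since $\pi$ sends monomials to monomials, $I$ is spanned by the binomials with $\pi(u)=\pi(v)$, and these are homogeneous. For a subgraph $D$, put $I_D=I\cap K[x_e:e\in E(D)]$.

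All generating sets below consist of binomials. As in [1], a binomial $f=u-v\in I$ is called

- a *circuit* if it is irreducible and no binomial of $I$ involves only a proper subset of the variables of $f$;
- *redundant* if it lies in no minimal generating set of $I$;
- *indispensable* if every generating set of $I$ contains $f$ or $-f$;
- *fundamental* if it generates $I_H$, where $H$ is the subgraph induced on $\{a: t_a \text{ divides } \pi(u)\}$.

Let $\mathcal C_2$ be the set of circuits with at least one squarefree term, and $\mathcal C_1$ the set of circuits with both terms squarefree. Thus $\mathcal C_\ell$ consists of the circuits with fewer than $\ell$ non-squarefree terms.

A *dumbbell of length* $\lambda\ge1$ consists of two vertex-disjoint odd cycles and a path of length $\lambda$, the *bar*, that joins them and meets them only in its ends. A dumbbell of length $0$ consists of two odd cycles with exactly one common vertex.

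**Theorem** (Ohsugi–Hibi). *Let $\ell\in\{1,2\}$. The following are equivalent.*

- (o) *Every minimal generating set of $I$ is contained in $\mathcal C_\ell$.*
- (i) *$\mathcal C_\ell$ generates $I$.*
- (ii) *Every circuit outside $\mathcal C_\ell$ is redundant.*
- (iii) *No circuit outside $\mathcal C_\ell$ is indispensable.*
- (iv) *No circuit outside $\mathcal C_\ell$ is fundamental.*
- (v) *$G$ has no induced dumbbell of length at least $\ell$.*

*In particular, these conditions hold for $\ell=2$ if $G$ satisfies the odd cycle condition, that is, if any two vertex-disjoint odd cycles are joined by an edge.*

The case $\ell=2$ is the main theorem of [1] (Theorem 2.4), and the case $\ell=1$ is its Theorem 2.6. Condition (o) is implicit in the proofs there. The hypothesis in [1] that $G$ is connected is not needed.

### Previous work

Under the odd cycle condition, statement (i) for $\ell=2$ goes back to Ohsugi and Hibi [3] and to Martínez-Bernal and Villarreal [5]. The only proof of the full theorem that I know is the original one [1]. It uses:

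1. Villarreal's classification of the circuits of $I$ [4];
2. the description of the even closed walks whose binomials generate $I$ [2, Lemma 3.2];
3. a redundancy argument from the proof of [3, Lemma 3.2];
4. a lemma producing one of three kinds of extra edge, proved by induction on the lengths of two odd cycles [1, Lemma 2.5].

It then splits a walk along the extra edge. The case $\ell=1$ requires a further analysis of chords.

Reyes, Tatakis and Thoma [6, Theorem 4.13] characterize all minimal generators of $I$. Their theorem could replace items 2 and 3, but it rests on a block decomposition of primitive walks and a case analysis of their chords.

### What is new

The contribution is the proof. It assumes none of items 1–4 and nothing from [6], and it treats both values of $\ell$ at once.

We look only at the repeated vertices of the closed walk of a minimal generator. A single matching construction shows that each of them is a cut vertex of the subgraph induced by the walk (Lemma 1). Two repeated vertices then give an induced dumbbell at least as long as their distance. Under (v), this leaves only even cycles and dumbbells of length less than $\ell$.

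Some ingredients are known. The conclusion of Lemma 1 can also be extracted from [6, Sections 3–4]; the gain here is its direct proof. Property $(*)$ below is the easy half of the standard fibre criterion for minimal generators (see [7]). Duplicating vertices to turn monomials into perfect matchings is a known device (see [8]). Lemmas 2 and 3 are standard. We prove all of these, so the references serve only as attribution.

## 2. The matching argument

Throughout this section, $f=u-v$ belongs to a minimal generating set of $I$. Call an edge $e$ *red* if $x_e$ divides $u$, and *blue* if $x_e$ divides $v$.

Write $\pi(u)=\pi(v)=\prod_a t_a^{m_a}$, and take $m_a$ copies of each vertex $a$. A *pairing* is a partition of all these copies into pairs, each consisting of copies of two adjacent vertices. So each pair uses an edge of $G$. Multiplying the corresponding variables gives a monomial $z$ with $\pi(z)=\pi(u)$, and every such monomial arises from a pairing. Minimality is used only through the following property.

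> $(*)$ *No pairing uses both a red edge and a blue edge.*

Indeed, otherwise $z$ shares a variable $x$ with $u$ and a variable $y$ with $v$. Then
$$f=x\cdot\frac{u-z}{x}+y\cdot\frac{z-v}{y}$$
is a combination of homogeneous elements of $I$ of smaller degree. So $f$ could be dropped from the generating set.

Choose a pairing for $u$ and one for $v$. Like any two perfect matchings of the same set, they form disjoint alternating cycles. There is only one cycle, since otherwise the red pairs of one cycle and the blue pairs of the others would violate $(*)$.

Following this cycle gives a closed walk $W$ in $G$ whose positions are the copies. Its edges are alternately red and blue. The red ones multiply to $u$ and the blue ones to $v$. We write closed walks as cyclic sequences of vertices, and call a vertex *repeated* if it occurs more than once in $W$.

**Lemma 1.** *A repeated vertex $c$ occurs exactly twice, and*
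$$W=(c,a_1,\dots,a_r,\;c,b_1,\dots,b_s)$$
*with $r$ and $s$ even and positive. Moreover, in $G$:*

- (a) *no $a_i$ is adjacent or equal to any $b_j$;*
- (b) *$c$ is not adjacent to $a_i$ for $1<i<r$, nor to $b_j$ for $1<j<s$.*

*Proof.* Cut $W$ at any two occurrences of $c$ into the closed walks
$$P=(c,a_1,\dots,a_r),\qquad Q=(c,b_1,\dots,b_s).$$
Here $r,s\ge1$ because $G$ has no loops. The lengths of $P$ and $Q$ have the same parity. If both were even, the red edges of $P$ and the blue edges of $Q$ would form a pairing violating $(*)$. So both are odd.

It follows that $c$ occurs only twice, because among three occurrences two would be an even number of steps apart. It also follows that the two edges of $P$ at $c$ have one colour, say red, and the two edges of $Q$ at $c$ have the other colour, blue.

Now let $p$ be a position of $P$ and $q$ a position of $Q$ whose vertices are adjacent in $G$. Deleting $p$ from $P$ and $q$ from $Q$ leaves two paths of positions, each with an even number of positions. Pair off each path consecutively, and pair $p$ with $q$. This gives a pairing $M(p,q)$.

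(a) Suppose that $a_i$ is adjacent to $b_j$. Then $M(a_i,b_j)$ covers the $c$ of $P$ by a red edge and the $c$ of $Q$ by a blue edge, contradicting $(*)$. If $a_i=b_j$, then, since $r\geq 2$, the vertex $b_j$ is adjacent to $a_{i-1}$ or $a_{i+1}$. This has just been excluded.

(b) Suppose that $c$ is adjacent to $b_j$ with $1<j<s$, and let $p$ be the $c$ of $P$. In $M(p,b_j)$, the $c$ of $Q$ is paired with one of the positions $b_1,b_s$, by a blue edge. The other of these two positions must be covered by $b_1b_2$ or $b_{s-1}b_s$, which is red. This contradicts $(*)$. The case of $a_i$ is symmetric. ∎

## 3. Two standard facts

A *lollipop at $c$* is an odd cycle together with a path that starts at $c$ and meets the cycle exactly in its last vertex. The path may have length $0$.

**Lemma 2.** *A connected non-bipartite graph contains an induced lollipop at each of its vertices $c$.*

*Proof.* The *level* of a vertex is its distance from $c$. Since the graph is not bipartite, some edge has both ends on the same level. Let $h$ be the least such level.

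Consider two shortest paths $p_0\dots p_h$ and $q_0\dots q_h$ starting at $c$, with $p_h$ adjacent to $q_h$. Choose them so that the last index $k$ with $p_k=q_k$ is as large as possible. The path $p_0\dots p_k$ and the odd cycle $(p_k,\dots,p_h,q_h,\dots,q_{k+1})$ form a lollipop at $c$.

Edges join equal or consecutive levels. So any further edge on these vertices is $p_iq_i$, $p_iq_{i+1}$ or $q_ip_{i+1}$ with $k<i<h$. The first contradicts the choice of $h$. The second lets us replace $q_0\dots q_i$ by $p_0\dots p_i$, contradicting the choice of $k$. The third is symmetric. ∎

A *tour* of an even cycle goes once around it. A *tour* of a dumbbell goes around the first cycle, along the bar, around the second cycle, and back along the bar. Given a tour of such a subgraph $D$, let $u_D$ and $v_D$ be the products of the variables of its odd-numbered and even-numbered edges. Then $f_D=u_D-v_D$ lies in $I_D$.

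**Lemma 3.** *The binomial $f_D$ generates $I_D$ and is a circuit. It lies in $\mathcal C_\ell$ if and only if $D$ is an even cycle or a dumbbell of length less than $\ell$.*

*Proof.* The two traversals of an edge of the bar are separated by an odd closed walk, so they contribute to the same term. Hence $u_D$ and $v_D$ are coprime. The difference $\gamma$ of their exponent vectors is $\pm1$ on the cycle edges and alternates between $2$ and $-2$ along the bar. So a dumbbell of length $\lambda$ gives $\min(\lambda,2)$ non-squarefree terms, and an even cycle gives none. It remains to prove the first sentence of the lemma.

Let $g=x^\alpha-x^\beta\in I_D$. Choose $n\in\mathbb Z$ so that $\delta=\alpha-\beta-n\gamma$ vanishes on one edge of the first cycle. The values of $\delta$ on the edges at any vertex sum to zero. So $\delta$ vanishes on that whole cycle, and then on the bar. On the second cycle, if there is one, $\delta$ now alternates in sign all the way round. It vanishes there too, because the cycle is odd.

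Thus $\alpha-\beta=n\gamma$. Up to sign, $g$ is a monomial times $u_D^{|n|}-v_D^{|n|}$, so it is a multiple of $f_D$. Therefore $f_D$ generates the prime ideal $I_D$, and it is irreducible. Every nonzero multiple of $f_D$ involves all the variables of $D$, so $f_D$ is a circuit. ∎

## 4. Proof of the theorem

### (v) ⇒ (o)

Let $f$ belong to a minimal generating set, and let $W$ be its walk from Section 2. Let $H$ be the subgraph of $G$ induced on the vertices of $W$, and let $R$ be the set of repeated vertices.

Let $c\in R$. By Lemma 1(a), the graph $H-c$ has exactly two components, with vertex sets $\{a_1,\dots,a_r\}$ and $\{b_1,\dots,b_s\}$. Call these the *sides* of $c$. Each side together with $c$ is the vertex set of an odd closed walk, so it induces a connected non-bipartite graph.

**Claim.** *Any two distinct vertices $c,d\in R$ have distance less than $\ell$ in $H$.*

Let $T$ be a shortest path from $c$ to $d$ in $H$; it is induced. Let $A$ be the side of $c$ that does not contain $d$, and let $B$ be the side of $d$ that does not contain $c$.

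The set $(V(T)\setminus\{c\})\cup B$ is connected, avoids $c$ and contains $d$. So it lies in the other side of $c$. Hence it is disjoint from $A$ and has no edge to $A$. Likewise, $(V(T)\setminus\{d\})\cup A$ is disjoint from $B$ and has no edge to $B$.

By Lemma 2, there are an induced lollipop at $c$ inside $A\cup\{c\}$ and an induced lollipop at $d$ inside $B\cup\{d\}$. By the previous paragraph, they form with $T$ an induced dumbbell whose bar contains $T$. Now (v) proves the claim.

There are three cases.

- If $|R|=0$, then $W$ is a tour of an even cycle.
- If $|R|=1$, then by Lemma 1, $W$ is a tour of a dumbbell of length $0$.
- If $|R|\ge2$, the claim shows that $\ell=2$ and that the vertices of $R$ are pairwise adjacent. Fix $c\in R$. Then $R\setminus\{c\}$ lies in one side of $c$, say $\{b_1,\dots,b_s\}$. By Lemma 1(b), its vertices can occur only in the positions $b_1$ and $b_s$. Each of them occurs twice, so $R=\{c,d\}$ and
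$$W=(c,a_1,\dots,a_r,c,\;d,b_2,\dots,b_{s-1},d).$$
This is a tour of a dumbbell of length $1$, with bar $cd$.

In each case $f\in\mathcal C_\ell$ by Lemma 3.

### The remaining implications

**(o) ⇒ (i) and (o) ⇒ (ii).** These are immediate, since $I$ has a minimal generating set.

**(i) ⇒ (iii).** The generating set $\mathcal C_\ell$ is closed under change of sign, so it contains every indispensable binomial.

**(ii) ⇒ (iii).** Any minimal generating set contains a given indispensable binomial, after a change of sign if necessary. So an indispensable binomial is not redundant.

**(iii) ⇒ (iv).** We show that a fundamental binomial $f=u-v$ is indispensable. Any generating set contains a binomial $g$ with a term dividing $u$. The common image under $\pi$ of the two terms of $g$ divides $\pi(u)$. So $g\in I_H$, where $H$ is the induced subgraph in the definition of "fundamental". Thus $f$ divides $g$. Since $\deg g\le\deg f$, we get $g=\pm f$.

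**(iv) ⇒ (v).** If $D$ is an induced dumbbell of length at least $\ell$, then by Lemma 3, $f_D$ is a fundamental circuit outside $\mathcal C_\ell$.

Finally, the two cycles of an induced dumbbell of length at least $2$ are vertex-disjoint and are joined by no edge. So the odd cycle condition implies (v) for $\ell=2$. ∎

## References

1. H. Ohsugi and T. Hibi, *Toric ideals and their circuits*, J. Commut. Algebra 5 (2013); arXiv:1210.3204. Numbering refers to the arXiv version.
2. H. Ohsugi and T. Hibi, *Toric ideals generated by quadratic binomials*, J. Algebra 218 (1999), 509–527.
3. H. Ohsugi and T. Hibi, *Indispensable binomials of finite graphs*, J. Algebra Appl. 4 (2005), 421–434.
4. R. H. Villarreal, *Rees algebras of edge ideals*, Comm. Algebra 23 (1995), 3513–3524.
5. J. Martínez-Bernal and R. H. Villarreal, *Toric ideals generated by circuits*, arXiv:0812.0195.
6. E. Reyes, C. Tatakis and A. Thoma, *Minimal generators of toric ideals of graphs*, Adv. in Appl. Math. 48 (2012), 64–78; arXiv:1002.2045.
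7. H. Charalambous, A. Katsabekis and A. Thoma, *Minimal systems of binomial generators and the indispensable complex of a toric ideal*, Proc. Amer. Math. Soc. 135 (2007), 3443–3451.
8. J. Martínez-Bernal, S. Morey and R. H. Villarreal, *Associated primes of powers of edge ideals*, arXiv:1103.0992.
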